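# A sharp two-sided law for near-linear dynamics in periodic KdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the $L^2$ distance between the KdV and Airy flows on the circle, for every datum in a bounded subset of $L^2$ and every time interval $[-T,T]$ with $T\ge 2\pi$. This gives a necessary and sufficient condition for near-linear behaviour. Under the hypotheses of Erdoğan, Tzirakis and Zharnitsky, their bound $(1+|t|)\varepsilon^{1/2-}$ improves to the optimal bound $(1+|t|)\varepsilon$. The breakdown time of a unit-norm datum can be read off from its Fourier coefficients, and ranges from $\varepsilon^{-1}$ to $\varepsilon^{-2}$. We also treat large data, rough data and nonzero backgrounds.

## 1. Introduction

Consider
$$u_t=-u_{xxx}+6uu_x,\qquad x\in\mathbb R/2\pi\mathbb Z .$$
We use the measure $dx/2\pi$ and write $f=\sum f_ne^{inx}$. Let $H^s$ be the space of real, mean-zero distributions with
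$$\|f\|_s^2=\sum_{n\ne0}|n|^{2s}|f_n|^2<\infty,$$
and put $\|f\|=\|f\|_0$. A nonzero mean can be removed by a Galilean transformation. We write $\partial=\partial_x$, and $\partial^{-1}$ for the mean-zero primitive.

Let $S_t$ be the KdV flow, which is globally defined on $H^s$ for $s\ge-1$ [Bo, KT]. Let $A_t=e^{-t\partial^3}$ be the Airy flow; it multiplies $f_n$ by $e^{in^3t}$ and has period $2\pi$. We study
$$\Delta_T(q)=\sup_{|t|\le T}\|S_tq-A_tq\|.$$
Constants in $\lesssim$ and $\asymp$ are absolute unless stated otherwise.

### Previous results

Erdoğan, Tzirakis and Zharnitsky [ETZ1] assume
$$\|q\|_1\le M\varepsilon^{-1},\qquad \|q\|_{-1/2}\le M\varepsilon^{1/2},\tag{H}$$
which implies $\|q\|\le M$. They prove $\|S_tq-A_tq\|\lesssim_M(1+|t|)\varepsilon^{1/2-}$ for $|t|\lesssim\varepsilon^{-1/2+}$. They ask whether integrability gives more precise results on longer time scales. The best later results that we know are the following.

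* In [ETZ2] the $H^1$ hypothesis is removed. For $\|q\|=1$ the bound becomes $\|q\|_{-1/2}^2+|t|\,\|q\|_{-1/2}^{1-}$. The time scale under (H) is still $\varepsilon^{-1/2+}$.
* In [ETZ3], for a cnoidal wave $\phi$, $\|g\|\lesssim1$ and $0<s<1/2$, it is shown that $\|S_t(\phi+g)-S_t\phi-A_tg\|\le Ce^{C|t|}\|g\|_{-s}$.
* The smoothing results of Erdoğan–Tzirakis [ET], Kappeler–Schaad–Topalov [KST] and Kappeler–Molnar [KM] culminate in $\|S_tq-A_tq\|_1\le C(1+|t|)$ for $q\in H^0$. If $n^3$ is replaced by the KdV frequency $\omega_n$, the difference is bounded in $H^1$ for all time [KST].
* In [KM] it is proved that $\omega_n=n^3-6J_n+O(1/n)$ on $H^0$, where $J_n$ is the normalised action. This points to the time scale $N$ for data at frequency $N$. It cannot see further, because $J_n=o(1/n)$ is smaller than the bound on the remainder.

For small smooth data, approximations on polynomially long time intervals are given in [BeG]. We know of no matching lower bounds for $\Delta_T$.

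### New results

Define
$$W(q)=\max_t\|A_t\partial^{-1}q\|_{L^4}^2,\qquad
D_{T,s}(q)=\Bigg(\sum_{n\neq0}|n|^{2s}|q_n|^2\min\Big\{1,\frac{T|q_n|^2}{|n|}\Big\}^2\Bigg)^{1/2},$$
and $D_T=D_{T,0}$. Neither quantity involves the nonlinear flow. The Hölder and Sobolev inequalities give
$$\|q\|_{-1}^2\le W(q)\lesssim\min\big\{\|q\|_{-3/4}^2,\ \|q\|_{-1}\|q\|\big\}.\tag{1}$$

**Theorem 1.** For every $q\in H^0$ and every $T\ge2\pi$,
$$\frac{W(q)+D_T(q)}{(1+\|q\|)^2}\ \lesssim\ \Delta_T(q)\ \lesssim\ (1+\|q\|)\big(W(q)+D_T(q)\big).$$

There is no smallness or high-frequency hypothesis. On bounded subsets of $L^2$, the theorem determines $\Delta_T(q)$ up to a constant factor, datum by datum.

**Corollary 2.** In the following statements, constants may depend on $M$.

(a) If $\|q\|\le M$, then $\|S_tq-A_tq\|\lesssim(1+|t|)\|q\|_{-1/2}^2$ for all $t$. In particular, (H) implies
$$\|S_tq-A_tq\|\lesssim(1+|t|)\,\varepsilon .$$

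(b) Let $\|q\|=1$. Suppose $q$ has exactly $m$ nonzero coefficients with $n>0$, all of equal modulus and with $n\in[N,2N]$. Then
$$\Delta_T(q)\asymp\min\{1,T/(mN)\}\qquad\text{for }T\ge\max\{2\pi,\ m^{3/2}/N\}.$$

(c) If (H) holds and $\|q\|=1$, then $\Delta_T(q)\gtrsim\min\{1,T\varepsilon^2\}$ for $T\ge2\pi$.

(d) Let $\|q^j\|\le M$ and $T_j\ge2\pi$. Then $\Delta_{T_j}(q^j)\to0$ if and only if $D_{T_j}(q^j)\to0$.

The data in (b) satisfy (H) with $\varepsilon=1/N$. Taking $m=1$ shows that (a) is optimal, and taking $m=N$ shows that (c) is optimal. Every intermediate order of breakdown time occurs.

The next theorem has constants independent of the $L^2$ norm. Let $U_t$ multiply the $n$th Fourier coefficient by $e^{i\omega_n(q)t}$, and define the explicit approximation
$$V_t(f)=\sum_{n\ne0}f_n\exp\big(inx+it(n^3-6|f_n|^2/n)\big).$$

**Theorem 3.** There is $\delta_0>0$ such that the following hold whenever $\delta=\|q\|_{-1}\le\delta_0$.

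(a) If $q\in H^0$ and $T\ge2\pi$, then
$$\Delta_T(q)+\delta^2\|q\|\asymp W(q)+D_T(q)+\delta^2\|q\|.$$

(b) If $q\in H^s$, $-1\le s\le0$ and $T>0$, then
$$\sup_{|t|\le T}\|S_tq-A_tq\|_s+\delta\|q\|_s\asymp D_{T,s}(q)+\delta\|q\|_s .$$

(c) If $q\in H^0$ and $\beta=\|q\|_{-3/4}^2+\delta^2\|q\|$, then for all $t$,
$$\|S_tq-U_tq\|\lesssim\beta,\qquad \|S_tq-V_t(q)\|\lesssim\beta\big(1+|t|\,\|q\|_{-1/2}^2\big).$$

For example, multiply the datum of Corollary 2(b) with $m=N$ by an amplitude $a\ll N$. Its relative error is then small exactly when $T\ll N^2/a^2$. Under (H), the two bounds in Theorem 3(c) are $O(\varepsilon)$ and $O(\varepsilon+|t|\varepsilon^2)$.

Finally, we improve the result of [ETZ3] in its time dependence, its norm and its class of backgrounds.

**Theorem 4.** For every $\phi\in H^1$ and $M>0$ there is $C$ such that, for all $\|g\|\le M$ and all $t$,
$$\|S_t(\phi+g)-S_t\phi-A_tg\|\le C(1+|t|)\|g\|_{-1}.$$

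Unlike those of [ETZ1–3], our proofs use integrability. The main new ingredient is Proposition 5, which bounds $\omega_n-n^3+6J_n$ by a small multiple of a local average of the actions. The lower bound also needs a nonperturbative argument, Lemma 9.

## 2. Results quoted from the literature

We have rescaled the statements below to period $2\pi$. We have also weighted the Birkhoff coordinates so that their differential at zero is the identity.

**(F1) Birkhoff coordinates** ([KP, KMT, KT]; see [KM, §1] and [KK, §1]). There is a real-analytic diffeomorphism $\Phi$ of $H^{-1}$, with inverse $\Psi$, which restricts to a real-analytic diffeomorphism of each $H^s$, $s\ge-1$. It satisfies $\Phi(0)=0$ and $d\Phi(0)=I$. On $H^0$ it preserves the norm and the symplectic form $\Omega(f,f')=\langle\partial^{-1}f,f'\rangle$. Moreover,
$$S_tq=\Psi(U_t\Phi(q)),$$
where the frequencies $\omega_n=-\omega_{-n}$ are real and continuous on $H^{-1}$.

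Translation is the Hamiltonian flow of $\frac12\|q\|^2$, so $\Phi$ and $\Psi$ commute with translations. Throughout we write
$$z=\Phi(q),\qquad \nu_n=n^3-\omega_n(q),\qquad J_n=|z_n|^2/n\quad(n\ge1).$$

**(F2) Finite-gap potentials.** Suppose $z_n\ne0$ exactly for $1\le|n|\le L$. The spectrum of $4(-\partial^2+q)$ on the line is then $[E_0,\infty)$ with $L$ open gaps removed.

*Quasimomentum* ([MO]; [KK, §2]). The function $p(E)$, for which the discriminant is $2\cos\pi p$, maps the upper half-plane conformally onto the first quadrant minus the slits $[n,n+ih_n]$, $1\le n\le L$. It sends $(-\infty,E_0]$ to the imaginary axis, the bands to the real axis, and the $n$th gap to the $n$th slit. Since $q$ has mean zero, $p=E^{1/2}+O(E^{-3/2})$ at infinity. Korotyaev's estimate [KK, §2.5] gives
$$\max_nh_n\lesssim\|q\|_{-1}\qquad\text{if }\|q\|_{-1}\le1.\tag{2}$$

*Quasi-energy* ([IM], [DMN], [Ku, Ch. 3]). Let $dQ$ be the Abelian differential of the second kind with zero integrals over the gaps, such that $Q=\int_{E_0}^EdQ=E^{3/2}+O(E^{-1/2})$. The function $Q$ is holomorphic in the upper half-plane and continuous up to the real axis. It is imaginary on $(-\infty,E_0]$ and real on the bands. The frequencies are given by the $b$-periods of $dQ$: in our normalisation, $\operatorname{Re}Q=\omega_n$ on the $n$th gap.

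Regard $E$ and $Q$ as functions of $p$. By Schwarz reflection they extend to the complement of the slits
$$\Gamma_k=[k-ih_{|k|},\,k+ih_{|k|}],\qquad 1\le|k|\le L.$$
Both are real on the real axis; $E$ is even and $Q$ is odd.

*Actions* ([KK, §2.4]). Integrating counterclockwise around $\Gamma_n$,
$$\frac1{2\pi i}\oint E\,dp=4J_n.\tag{3}$$
(In the period-one normalisation, the spectral parameter is $\pi^2E$ and the action is $8\pi^3J_n$.)

**(F3) Smoothing and frequency bounds.** These are used only for Theorem 4. The maps $\Phi-I$ and $\Psi-I$ are real-analytic from $H^0$ to $H^1$ ([KST]; [KM, §2.2]). The map $q\mapsto(\nu_n/n)_{n\ge1}$ is real-analytic from $H^{-1}$ to $\ell^\infty$, and $|\nu_n|\le C/n$ uniformly on bounded subsets of $H^0$ [KM, §1].

## 3. A local estimate for the frequencies

For $n,k\ge1$ put
$$K(n,k)=\frac{\min\{n/k,\ k/n\}}{(1+|n-k|)^2}.$$
This kernel is symmetric and $K(n,n)=1$. For $|\alpha|\le1$ we have $(k/n)^\alpha\min\{n/k,k/n\}\le1$, so
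$$\sum_{k\ge1}k^\alpha K(n,k)\le3n^\alpha\qquad(|\alpha|\le1).\tag{4}$$

**Proposition 5.** There are $\delta_1,C_1>0$ such that, if $\delta=\|q\|_{-1}<\delta_1$, then for every $n\ge1$,
$$|\nu_n-6J_n|\le r_n:=C_1\delta^2\sum_{k\ge1}K(n,k)J_k .$$

We work in the quasimomentum plane, as Korotyaev and Kuksin [KK] did for the Hamiltonian.

*Proof.* For fixed $n$, both sides are continuous on $H^{-1}$; for the right side, use $K(n,k)\le n/k$. By density we may assume that $q$ is as in (F2), with $L\ge n$. By (2), $h_k\lesssim\delta$, and we take $\delta_1$ so small that all $h_k\le1/8$.

**Step 1: two elementary estimates.** Let $0<h\le1/8$. Let $f(\xi)$ be holomorphic off $[-ih,ih]$, continuous up to each side of this slit, and zero at infinity. The substitution $\xi=\frac h2(\zeta-\zeta^{-1})$, $|\zeta|>1$, gives
$$f=\sum_{j\ge1}c_j\zeta^{-j}.$$
The point $\zeta=e^{i\theta}$ corresponds to $\xi=ih\sin\theta$, and $f$ has mean zero in $\theta$.

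Suppose that $|\operatorname{Re}f|\le m$ on the slit, or that $|\operatorname{Im}f|\le m$ there. Then $|c_j|\le2m$. For $|\xi|\ge1/4$ we have $|\zeta|\ge|\xi|/h\ge2$, and so $|f|\le4mh/|\xi|$. If $f$ is even, then $c_1=0$. Using Cauchy's estimate for the derivative, we obtain for $|\xi|\ge1/3$
$$|f'(\xi)|\lesssim\frac{mh}{|\xi|^2},\qquad\text{and}\qquad |f(\xi)|\lesssim\frac{mh^2}{|\xi|^2}\ \text{ if $f$ is even}.\tag{5}$$

Next, let $F$ be even and holomorphic for $|\xi|>1/3$, with $|F(\xi)|\le|\xi|^{-2}$. We claim that for $|p-n|\le1/2$,
$$|F(p+n)|\le K(n,n),\qquad |F(p-k)-F(p+k)|\lesssim K(n,k)\quad(k\ge1,\ k\ne n).\tag{6}$$
The first bound is clear. For the second, note that $|F'(\xi)|\lesssim|\xi|^{-3}$ when $|\xi|\ge1/2$.

* If $n/2\le k\le2n$, bound the two terms separately.
* If $k<n/2$, integrate $F'$ from $p-k$ to $p+k$ to get $O(k/n^3)$.
* If $k>2n$, use $F(p-k)=F(k-p)$ and integrate from $k-p$ to $k+p$ to get $O(n/k^3)$.

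In each case the result is $O(K(n,k))$.

**Step 2: decomposition by slits.** Put
$$G=Q-p^3,\qquad\Lambda=E-p^2 .$$
Both functions vanish at infinity. Cauchy's formula gives unique decompositions $G=\sum G_k$ and $\Lambda=\sum\Lambda_k$, over $1\le|k|\le L$, where $G_k$ and $\Lambda_k$ are holomorphic off $\Gamma_k$ and vanish at infinity. By uniqueness, these functions are real on the real axis, and
$$G_{-k}(p)=-G_k(-p),\qquad\Lambda_{-k}(p)=\Lambda_k(-p).$$

For $k\ge1$ set
$$a_k(\xi)=G_k(k+\xi),\quad b_k(\xi)=\Lambda_k(k+\xi),\quad\widetilde G_k=G-G_k,\quad\widetilde\Lambda_k=\Lambda-\Lambda_k .$$
The last two functions are holomorphic in $|p-k|<1$, with real Taylor coefficients at $k$. On $\Gamma_k$ we have $\operatorname{Re}Q=\omega_k$ and $\operatorname{Im}E=0$. Hence, on both sides of the slit and for $|y|\le h_k$,
$$\operatorname{Re}a_k(iy)=-\nu_k+3ky^2-\operatorname{Re}\widetilde G_k(k+iy),\tag{7}$$
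$$\operatorname{Im}b_k(iy)=-2ky-\operatorname{Im}\widetilde\Lambda_k(k+iy).\tag{8}$$
The right side of (7) is even in $y$, and that of (8) is odd. The maximum principle, applied to $\operatorname{Re}(a_k(\xi)-a_k(-\xi))$ and $\operatorname{Im}(b_k(\xi)+b_k(-\xi))$, shows that $a_k$ is even and $b_k$ is odd. Therefore
$$\widetilde G_n(p)=-a_n(p+n)+\sum_{1\le k\le L,\ k\ne n}\big[a_k(p-k)-a_k(p+k)\big].\tag{9}$$
The same formula holds for $\widetilde\Lambda_n'$, with the even functions $b_k'$ in place of $a_k$.

**Step 3: interaction between slits.** For $1\le k\le L$ let
$$e_k=\max_{|p-k|\le1/2}|\widetilde G_k|,\qquad e_k'=\max_{|p-k|\le1/2}|\widetilde\Lambda_k'| .$$
Only even powers of $y$ occur in $\operatorname{Re}\widetilde G_k(k+iy)$, so its oscillation on the slit is $O(h_k^2e_k)$. Since $\operatorname{Re}a_k$ has mean zero in $\theta$, (7) and (8) give
$$|\operatorname{Re}a_k|\lesssim h_k^2(k+e_k),\qquad|\operatorname{Im}b_k|\le h_k(2k+e_k')$$
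on the slit. By (5), (6) and (9), for every $n\le L$,
$$e_n\lesssim\sum_{k\le L}K(n,k)h_k^4(k+e_k),\qquad e_n'\lesssim\sum_{k\le L}K(n,k)h_k^2(k+e_k').$$
Let $\mu=\max_{k\le L}(e_k+e_k')/k$, which is finite. By (4), $\mu\lesssim\delta^2(1+\mu)$. Hence $\mu\lesssim\delta^2$ if $\delta_1$ is small, and
$$e_n'\lesssim\delta^2n,\qquad e_n\lesssim\delta^2\sum_{k\le L}K(n,k)\,kh_k^2 .\tag{10}$$

**Step 4: conclusion.** Average (7) in $\theta$, with $k=n$ and $y=h_n\sin\theta$. This gives
$$\big|\nu_n-\tfrac32nh_n^2\big|\le e_n.\tag{11}$$

Write $b_n=\sum_{j\ge1}d_j\zeta^{-j}$. The $d_j$ are real, so $\operatorname{Im}b_n=-\sum d_j\sin j\theta$ on the slit. By (8), $|d_1-2nh_n|\le2h_ne_n'$. At infinity, $b_n(\xi)=h_nd_1/(2\xi)+O(\xi^{-2})$, so (3) says $4J_n=h_nd_1/2$. Thus
$$|4J_n-nh_n^2|\le h_n^2e_n'\lesssim\delta^2nh_n^2.\tag{12}$$
In particular, $kh_k^2\asymp J_k$ for all $k\le L$. The proposition follows from (10), (11) and (12). ∎

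## 4. The size of the dephasing

Put $X(t)=(U_t-A_t)z$.

**Lemma 6.** Let $q\in H^s$ with $-1\le s\le0$, and let $\delta=\|q\|_{-1}$ be sufficiently small. Then for every $T>0$,
$$\sup_{|t|\le T}\|X(t)\|_s\asymp D_{T,s}(z).\tag{13}$$
If $s=0$ and $T\ge1$, then also
$$\#\{n:|\nu_n|>1/2\}\lesssim D_T(z)^2.\tag{14}$$

*Proof.* Put $\alpha=2s+1\in[-1,1]$. For real $\nu$ and $|t|\le T$,
$$|e^{it\nu}-1|\le2\min\{1,T|\nu|\},\qquad
\frac1T\int_0^T|e^{it\nu}-1|^2dt=2-\frac{2\sin T\nu}{T\nu}\gtrsim\min\{1,T|\nu|\}^2 .$$
So the square of the left side of (13) is comparable to
$$\Sigma=\sum_{n\ge1}n^\alpha J_n\min\{1,T|\nu_n|\}^2 .$$
Let $\varphi(x)=x\min\{1,Tx\}^2$. We must compare $\Sigma$ with
$$\Sigma_0=\sum_{n\ge1}n^\alpha\varphi(J_n)=\tfrac12D_{T,s}(z)^2 .$$

The function $F(x)=\int_0^x\min\{1,Ty\}^2dy$ is convex, vanishes at $0$, and satisfies $F\le\varphi\le3F$. Assume $9C_1\delta^2\le1/2$. By (4), the weights $C_1\delta^2K(n,k)$ sum over $k$ to at most $1$. Jensen's inequality gives
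$$\varphi(r_n)\le3F(r_n)\le3C_1\delta^2\sum_kK(n,k)\varphi(J_k).$$
Summing in $n$, and using (4) and the symmetry of $K$,
$$\sum_{n\ge1}n^\alpha\varphi(r_n)\le\tfrac12\Sigma_0.\tag{15}$$

Call $n$ good if $r_n\le J_n$, and bad otherwise. For good $n$, Proposition 5 gives $5J_n\le\nu_n\le7J_n$, so
$$\varphi(J_n)\le J_n\min\{1,T|\nu_n|\}^2\le49\varphi(J_n).$$
For bad $n$ we have $J_n<r_n$ and $|\nu_n|\le7r_n$, so
$$\varphi(J_n)\le\varphi(r_n),\qquad J_n\min\{1,T|\nu_n|\}^2\le49\varphi(r_n).$$
By (15), the good indices carry at least half of $\Sigma_0$, and $\frac12\Sigma_0\le\Sigma\le74\Sigma_0$. This proves (13).

If $n\ge1$ and $|\nu_n|>1/2$, then $\max\{J_n,r_n\}>1/14$. For $T\ge1$ this implies $\varphi(J_n)+\varphi(r_n)\ge14^{-3}$. Now (14) follows from (15) with $\alpha=1$. ∎

The function $x\mapsto\min\{x,Tx^3/|n|\}$ is $3$-Lipschitz on $[0,\infty)$. Hence, uniformly in $T$,
$$|D_{T,s}(z)-D_{T,s}(q)|\le3\|z-q\|_s.\tag{16}$$

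## 5. The Birkhoff map near zero in $H^{-1}$

Let
$$B(f)=(\partial^{-1}f)^2-\|f\|_{-1}^2$$
be the mean-zero part of $(\partial^{-1}f)^2$. This is the quadratic normal-form correction of [ETZ1] and [BIT]. The Hölder and Sobolev inequalities give
$$\|B(f)\|\le W(f),\qquad|B(f)_n|\le\|f\|_{-1}^2,\qquad\|B(f)-B(\tilde f)\|\lesssim\|f+\tilde f\|_{-1}\|f-\tilde f\|.\tag{17}$$

**Lemma 7.** Let $f\in H^s$ with $-1\le s\le0$, and let $\|f\|_{-1}$ be sufficiently small. Then
$$\|\Phi(f)-f\|_s+\|\Psi(f)-f\|_s\lesssim\|f\|_{-1}\|f\|_s,\qquad\|\Psi(f)-f-B(f)\|_s\lesssim\|f\|_{-1}^2\|f\|_s .$$

The principle that translation invariance yields tame estimates is familiar in normal form theory; compare [BaG].

*Proof.* By analyticity, $\Psi(f)=f+\sum_{k\ge2}\Psi_k(f,\dots,f)$ near zero. Here $\Psi_k$ is symmetric and $k$-linear on the complexification of $H^{-1}$, with norm at most $C_0^k$. Each $\Psi_k$ commutes with translations. Hence $\Psi_k(e^{in_1x},\dots,e^{in_kx})$ is a multiple of $e^{i(n_1+\dots+n_k)x}$.

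Let $P_{>\lambda}$ be the projection onto the frequencies $|n|>\lambda$. Then $P_{>\lambda}\Psi_k$ vanishes when all its arguments equal $f-P_{>\lambda/k}f$. Telescoping gives
$$\|P_{>\lambda}\Psi_k(f,\dots,f)\|_{-1}\le kC_0^k\|f\|_{-1}^{k-1}\|P_{>\lambda/k}f\|_{-1}.$$
For $\sigma=s+1\in(0,1]$ we have the identity
$$\|f\|_s^2=2\sigma\int_0^\infty\lambda^{2\sigma-1}\|P_{>\lambda}f\|_{-1}^2\,d\lambda .$$
It follows that
$$\|\Psi_k(f,\dots,f)\|_s\le k^2C_0^k\|f\|_{-1}^{k-1}\|f\|_s .$$
This is also true for $s=-1$, and the same argument applies to $\Phi$. Summing over $k$ proves the lemma, once we know that $\Psi_2(f,f)=B(f)$.

To see this, let $f$ be a trigonometric polynomial and take $z=\tau f$ with $\tau$ small. Proposition 5 gives $\omega_n=n^3+O(\tau^2)$. Insert $\Psi(U_tz)$ into KdV and compare the terms of order $\tau^2$ at $t=0$:
$$\partial^3\Psi_2(f,f)-2\Psi_2(f,\partial^3f)=3\partial(f^2).$$
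Since
$$(j+k)^3-j^3-k^3=3jk(j+k),\tag{18}$$
the symbol of $\Psi_2$ is $-1/(jk)$ when $j+k\ne0$. It is zero when $j+k=0$, because $\Psi$ takes mean-zero values. This is the symbol of $B$. ∎

## 6. The quadratic term and a nonperturbative lower bound

In this section $q\in H^0$ is arbitrary, and $\delta=\|q\|_{-1}$ need not be small. Put
$$Y(t)=B(A_tq)-A_tB(q).$$

**Lemma 8.** We have $Y(2\pi)=0$, $\max_{0\le t\le2\pi}\|Y(t)\|\asymp W(q)$, and
$$\tfrac12\delta^4\le\frac1{2\pi}\int_0^{2\pi}\|B(A_tq)\|^2dt\le2\delta^4.\tag{19}$$

*Proof.* The first claim holds because $A_{2\pi}=I$. With $w=\partial^{-1}q$,
$$B(A_tq)=\sum_{j+k\ne0}w_jw_k\,e^{i(j+k)x+i(j^3+k^3)t}.$$
By (18), the numbers $j+k\ne0$ and $j^3+k^3$ determine the unordered pair $\{j,k\}$. So the average in (19) equals
$$\sum_j|w_j|^4+2\sum_{j\ne\pm k}|w_j|^2|w_k|^2 .$$
Since $\delta^4=2\sum_j|w_j|^4+\sum_{j\ne\pm k}|w_j|^2|w_k|^2$, this proves (19).

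We have $\|A_tw\|_{L^4}^4=\|B(A_tq)\|^2+\delta^4$. Together with (19), this gives $W(q)\asymp\max_t\|B(A_tq)\|$. Clearly $\|Y(t)\|\le2W(q)$.

By (18), $A_{-t}B(A_tq)$ has time average zero, so $A_{-t}Y(t)$ has time average $-B(q)$. Thus $\|B(q)\|\le\max\|Y\|$, and $\|B(A_tq)\|\le2\max\|Y\|$ for all $t$. ∎

**Lemma 9.** $\delta^2\lesssim(1+\|q\|)\,\Delta_{2\pi}(q)$.

*Proof.* By continuity of the flow in $L^2$, we may assume that $q$ is smooth. Let $\mathcal L=\partial_t+\partial^3$. By (18), every mean-zero Airy solution $f$ satisfies $\mathcal LB(f)=3\partial(f^2)$. Set
$$u=S_tq,\quad v=A_tq,\quad r=u-v,\quad b=B(v),\quad\chi=\tfrac13\partial^{-1}B(\partial^{-1}v).$$
Applying the last identity to $f=v$ and to $f=\partial^{-1}v$ gives
$$\mathcal L(r-b)=3\partial\big(r(u+v)\big),\qquad\mathcal L\chi=b .$$
Also, $\|\chi\|+\|\chi_x\|_{L^\infty}\lesssim\|\partial^{-2}v\|_{L^\infty}^2\lesssim\delta^2$.

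Integrate $\frac d{dt}\langle r-b,\chi\rangle$ over $[0,2\pi]$. Since $r(0)=0$, and $b$ and $\chi$ are periodic in time,
$$\int_0^{2\pi}\|b\|^2dt=-\langle r(2\pi),\chi(2\pi)\rangle+\int_0^{2\pi}\Big(\langle r,b\rangle-3\langle r(u+v),\chi_x\rangle\Big)dt .$$
By (19), the left side is at least $\pi\delta^4$. By (19) and $\|u\|=\|v\|=\|q\|$, the right side is at most $C\delta^2(1+\|q\|)\Delta_{2\pi}(q)$. ∎

## 7. Proofs of Theorem 3, Theorem 1 and Corollary 2

### Proof of Theorem 3

For small $\delta_0$, Lemma 7 gives
$$\|z-q\|_s\lesssim\delta\|q\|_s,\qquad\|z\|_s\le2\|q\|_s\qquad(-1\le s\le0).\tag{20}$$
Recall that $S_tq=\Psi(U_tz)$ and that $U_t$ preserves every Sobolev norm.

**(a)** Write $W=W(q)$, $\mathcal D=D_T(z)$ and $\rho=\delta^2\|q\|$. All error terms below are measured in $L^2$. By Lemma 7,
$$S_tq=U_tz+B(U_tz)+O(\rho).\tag{21}$$
By (17), (20) and (13), for $|t|\le T$,
$$\|B(z)-B(q)\|\lesssim\rho,\qquad\|B(U_tz)-B(A_tq)\|\lesssim\delta\big(\|X(t)\|+\|z-q\|\big)\lesssim\delta\mathcal D+\rho .$$
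Taking $t=0$ in (21) gives $q=z+B(q)+O(\rho)$. By (16) and (17), it follows that
$$|\mathcal D-D_T(q)|\lesssim W+\rho.\tag{22}$$
Subtracting $A_tq=A_tz+A_tB(q)+O(\rho)$ from (21), we get
$$S_tq-A_tq=X(t)+Y(t)+O(\delta\mathcal D+\rho)\qquad(|t|\le T).\tag{23}$$
The upper bound $\Delta_T(q)\lesssim W+D_T(q)+\rho$ now follows from (13), Lemma 8 and (22).

For the lower bound we must exclude cancellation between $X$ and $Y$. Put $\Theta=\Delta_T(q)+\delta\mathcal D+\rho$. By (23),
$$\|X(t)+Y(t)\|\lesssim\Theta\qquad(|t|\le T).\tag{24}$$
Since $T\ge2\pi$ and $Y(2\pi)=0$, we have $\|X(2\pi)\|\lesssim\Theta$.

Let $\Pi$ be the projection onto the modes with $|\nu_n|\le1/2$. For these modes, $|e^{-it\nu_n}-1|$ is nondecreasing on $[0,2\pi]$. Hence $\|\Pi X(t)\|\lesssim\Theta$ on $[0,2\pi]$. By (24), $\|\Pi Y(t)\|\lesssim\Theta$ there as well.

By (14), the number of remaining modes is $O(\mathcal D^2)$. By (17), each coefficient of $Y(t)$ has modulus at most $2\delta^2$. Therefore
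$$\|(I-\Pi)Y(t)\|\lesssim\delta^2\mathcal D\lesssim\Theta .$$

Lemma 8 now gives $W\lesssim\Theta$. Then (24) and (13) give $\mathcal D\lesssim\Theta$. For small $\delta_0$ we can absorb the term $\delta\mathcal D$ in $\Theta$, and obtain
$$W+\mathcal D\lesssim\Delta_T(q)+\rho .$$
With (22), this proves (a).

**(b)** By Lemma 7 and (20), $\|S_tq-A_tq-X(t)\|_s\lesssim\delta\|q\|_s$ for all $t$. Now apply (13), (16) and (20).

**(c)** By (21), (17), (1) and (20), we have $\|S_tq-U_tz\|\lesssim\beta$ for all $t$. In particular $\|q-z\|\lesssim\beta$, and the first estimate follows.

Let $\kappa=\|q\|_{-1/2}^2$. By (20), both $|q_n|^2$ and $|z_n|^2$ are at most $4\kappa|n|$. Proposition 5 and (4) give $|\nu_n-6J_n|\lesssim\delta^2\kappa$, so
$$\|U_tz-V_t(z)\|\lesssim|t|\,\kappa\,\delta^2\|q\|\le|t|\,\kappa\beta .$$
On the disc $|\xi|^2\le4\kappa|n|$, the map $\xi\mapsto\xi e^{-6it|\xi|^2/n}$ has Lipschitz constant at most $1+48|t|\kappa$. Hence $\|V_t(z)-V_t(q)\|\lesssim(1+|t|\kappa)\beta$. Adding these bounds proves the second estimate. ∎

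### Proof of Theorem 1

Let $\delta=\|q\|_{-1}$. By (1) and Lemma 9,
$$\delta^2\|q\|\le\|q\|\,W(q),\qquad\delta^2\|q\|\lesssim(1+\|q\|)^2\Delta_T(q).\tag{25}$$
If $\delta\le\delta_0$, the theorem follows from (25) and Theorem 3(a). If $\delta>\delta_0$, then
$$\Delta_T(q)\le2\|q\|\lesssim\delta^2\|q\|,\qquad W(q)+D_T(q)\lesssim\delta\|q\|+\|q\|\lesssim\delta^2\|q\|,$$
and the theorem again follows from (25). ∎

### Proof of Corollary 2

(a) We have $W(q)\lesssim\|q\|_{-1/2}^2$ and $D_T(q)\le T\|q\|_{-1/2}^2\|q\|$. Apply Theorem 1 with $T=\max\{2\pi,|t|\}$.

(b) On the support, $|q_n|^2=1/(2m)$. Hence $D_T(q)\asymp\min\{1,T/(mN)\}$. Also
$$W(q)\le\|q\|_{-1}\sum_{n\ne0}|q_n/n|\lesssim m^{1/2}N^{-2},$$
which is $O(D_T(q))$ in the stated range of $T$.

(c) Let $R=2M/\varepsilon$. The modes with $|n|>R$ contribute at most $1/4$ to $\|q\|^2$. So do the modes with $|n|\le R$ and $|q_n|^2<1/(8R)$. The remaining modes contribute at least $1/2$ and satisfy $|q_n|^2/|n|\ge1/(8R^2)$. Thus $D_T(q)\gtrsim\min\{1,T/R^2\}$.

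(d) Necessity is the lower bound in Theorem 1. Conversely, if $D_{T_j}(q^j)\to0$, then each Fourier coefficient of $q^j$ tends to zero. Since $\|q^j\|\le M$, it follows that $\|q^j\|_{-3/4}\to0$. By (1), $W(q^j)\to0$, and the upper bound in Theorem 1 applies. ∎

## 8. Proof of Theorem 4

**Lemma 10.** Let $F$ be $\Phi$ or $\Psi$, let $\mathcal K\subset H^0$ be compact, and let $M'>0$. There are $c,C>0$ such that
$$\|F(y+f)-F(y)-f\|\le C\|f\|_{-1}$$
whenever $y\in\mathcal K$, $\|f\|\le M'$ and $\|f\|_{-1}\le c$.

*Proof.* Since $F$ commutes with translations, $\partial F(y)=dF(y)\partial y$ in $H^{-1}$ for every $y\in H^0$. Hence
$$\partial\big[F(y+f)-F(y)-f\big]=\big[dF(y+f)-dF(y)\big]\partial(y+f)+\big[dF(y)-I\big]\partial f .$$
We bound both terms in $H^{-1}$. The second derivative of $F:H^{-1}\to H^{-1}$ is bounded near $\mathcal K$, so the first term has norm at most $C\|f\|_{-1}\|y+f\|$.

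For the second term we may assume by density that $f$ is smooth. Since $F$ is symplectic, for every $\psi\in H^0$,
$$\Omega\big([dF(y)-I]\partial f,\ \psi\big)=\big\langle f,\ [dF(y)^{-1}-I]\psi\big\rangle .$$
By (F3), $dF(y)^{-1}-I$ is bounded from $H^0$ to $H^1$, uniformly for $y\in\mathcal K$. So the right side is at most $C\|f\|_{-1}\|\psi\|$. Taking the supremum over $\|\psi\|=1$ bounds the second term by $C\|f\|_{-1}$ in $H^{-1}$. ∎

We now prove Theorem 4. Constants may depend on $\phi$ and $M$. Let $\gamma=\|g\|_{-1}$. By conservation of the $L^2$ norm, the left side of the claimed estimate is bounded, so we may assume that $\gamma$ is small.

Put $y=\Phi(\phi)\in H^1$ and $z=\Phi(\phi+g)$. Let $U_t$ and $U_t^0$ be the multipliers formed with the frequencies of $\phi+g$ and of $\phi$, respectively. Lemma 10 gives $\|z-y-g\|\lesssim\gamma$. In particular, $\|z-y\|_{-1}\lesssim\gamma$ and $\|z-y\|\lesssim1$.

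The set $\mathcal K=\{f:|f_n|=|y_n|\text{ for all }n\}$ is compact in $H^0$, and it contains $U_ty$ and $U_t^0y$. Lemma 10 for $\Psi$ gives, in $L^2$ and uniformly in $t$,
$$S_t(\phi+g)=\Psi\big(U_ty+U_t(z-y)\big)=\Psi(U_ty)+U_tg+O(\gamma).$$

The map $\Psi$ is Lipschitz on $\mathcal K$ in the $H^0$ norm. By (F3), $|\omega_n(\phi+g)-\omega_n(\phi)|\lesssim|n|\gamma$. Therefore
$$\|\Psi(U_ty)-S_t\phi\|\lesssim\|(U_t-U_t^0)y\|\lesssim|t|\,\gamma\,\|y\|_1 .$$
Finally, (F3) gives $|\nu_n(\phi+g)|\lesssim1/|n|$, so $\|(U_t-A_t)g\|\lesssim|t|\gamma$. Adding these three estimates proves the theorem. ∎

Taking $\phi=0$ and $g=\sqrt2\cos Nx$, Corollary 2(b) shows that the rate $(1+|t|)\|g\|_{-1}$ is optimal.

## References

[BaG] D. Bambusi, B. Grébert, Birkhoff normal form for partial differential equations with tame modulus, *Duke Math. J.* 135 (2006).

[BeG] R. Berforini D'Aquino, R. Grande, Almost global large deviations principle for the KdV equation, arXiv:2605.00484.

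[BIT] A. Babin, A. Ilyin, E. Titi, On the regularization mechanism for the periodic Korteweg–de Vries equation, *Comm. Pure Appl. Math.* 64 (2011).

[Bo] J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II, *Geom. Funct. Anal.* 3 (1993).

[DMN] B. Dubrovin, V. Matveev, S. Novikov, Non-linear equations of Korteweg–de Vries type, finite-zone linear operators, and Abelian varieties, *Russian Math. Surveys* 31:1 (1976).

[ET] M. B. Erdoğan, N. Tzirakis, Global smoothing for the periodic KdV evolution, *Int. Math. Res. Not.* (2013), no. 20.

[ETZ1] M. B. Erdoğan, N. Tzirakis, V. Zharnitsky, Near-linear dynamics in KdV with periodic boundary conditions, arXiv:0907.1053.

[ETZ2] M. B. Erdoğan, N. Tzirakis, V. Zharnitsky, Nearly linear dynamics of nonlinear dispersive waves, arXiv:1009.5930.

[ETZ3] M. B. Erdoğan, N. Tzirakis, V. Zharnitsky, High frequency perturbation of cnoidal waves in KdV, arXiv:1103.4135.

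[IM] A. Its, V. Matveev, Schrödinger operators with finite-gap spectrum and N-soliton solutions of the Korteweg–de Vries equation, *Theoret. Math. Phys.* 23 (1975).

[KK] E. Korotyaev, S. Kuksin, KdV Hamiltonian as a function of actions, *J. Dyn. Control Syst.* 22 (2016); arXiv:1110.4475.

[KM] T. Kappeler, J.-C. Molnar, On the wellposedness of the KdV/KdV2 equations and their frequency maps, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 35 (2018); arXiv:1605.06690.

[KMT] T. Kappeler, C. Möhr, P. Topalov, Birkhoff coordinates for KdV on phase spaces of distributions, *Selecta Math.* 11 (2005).

[KP] T. Kappeler, J. Pöschel, *KdV & KAM*, Springer, 2003.

[KST] T. Kappeler, B. Schaad, P. Topalov, Qualitative features of periodic solutions of KdV, *Comm. Partial Differential Equations* 38 (2013); arXiv:1110.0455.

[KT] T. Kappeler, P. Topalov, Global wellposedness of KdV in $H^{-1}(\mathbb T,\mathbb R)$, *Duke Math. J.* 135 (2006).

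[Ku] S. Kuksin, *Analysis of Hamiltonian PDEs*, Oxford University Press, 2000.

[MO] V. Marchenko, I. Ostrovskii, A characterization of the spectrum of Hill's operator, *Math. USSR-Sb.* 26 (1975).
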